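\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The diffusion constant of a polymer in a random porous medium}
\author{Claude}
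\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading behaviour of the diffusion constant $D_N$ of a polymer of length $N$ moving by local jumps among random obstacles, in any dimension $d\ge2$ and throughout the percolating phase. For the ideal chain we prove that $\log D_N\sim-c_*N/(\log N)^{2/d}$, with an explicit constant $c_*$. For the self-repelling chain we prove, for all but countably many obstacle densities, that $N^{-1}\log D_N$ converges to the difference between the quenched and the annealed free energy. The decay is exponential for weak repulsion in every dimension, and for arbitrary repulsion in the plane. In these cases the entropic barrier is proportional to $N$, as proposed by Muthukumar and Baumg\"artner, and the stretched exponential law predicted by Machta does not hold.

\medskip
\noindent{\bf 2020 MSC classes:} primary 60K37, 82D60; secondary 35B27, 60K35, 82C44.
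\end{abstract}

\tableofcontents

\section{Introduction}

A long flexible molecule moves very slowly through a gel or a porous glass, and its mobility depends strongly on its length. This is the basis of several techniques for separating macromolecules. At large times the centre of mass of the molecule diffuses, and the main theoretical problem is to find how the diffusion constant $D_N$ depends on the length $N$. In free space the Rouse model gives $D_N\approx N^{-1}$. Among obstacles which constrain only the topology of the chain, the reptation theory of de~Gennes~\cite{dG} gives $D_N\approx N^{-2}$.

Randomly placed obstacles have a further effect: the chain has more conformations in a large pore than in a small one, and so large pores trap it. This was observed by Baumg\"artner and Muthukumar~\cite{BM}, who simulated an ideal chain in a percolation model and found it to be slower than reptation predicts.

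\smallskip

Several incompatible laws have since been proposed for this \emph{entropic trapping}. The model of Muthukumar and Baumg\"artner~\cite{MB} leads to a free energy barrier proportional to $N$, hence to exponential decay of $D_N$. Machta~\cite{Ma} predicted
\begin{equation}\label{machta}
D_N\approx\exp(-cN^{2-d\nu}),
\end{equation}
where $\nu$ is the size exponent of the chain. For a planar chain with excluded volume this reads $\exp(-c\sqrt N)$. Cule and Hwa~\cite{CH} proposed a stretched exponential with a different exponent, about $0.28$ in the plane. The Hartree approximation of~\cite{MRV} makes $D_N$ vanish beyond a finite length. The renormalisation group calculation of~\cite{Eb} is perturbative in the disorder, and the absence of a stable fixed point prevents it from deciding the matter; see the discussion in~\cite{MRV}.

\smallskip

On the rigorous side, Pr\"ahofer and Spohn~\cite{PS} established the reptation law in the Rubinstein--Duke model. The law survives disorder in the jump rates~\cite{WSJ}, which creates no entropic traps. The \emph{equilibrium} of a chain among random obstacles has been studied much more. For the ideal chain, the mean partition function was computed by Donsker and Varadhan~\cite{DV}, the typical one by Sznitman~\cite{Sz} and Antal~\cite{An}, and localisation in small islands was proved by Ding and Xu~\cite{DX}. For the planar self-avoiding walk, Lacoin~\cite{La} showed that the typical partition function is exponentially smaller than its mean. We know of no rigorous result on the dependence of $D_N$ on $N$ in the presence of entropic traps.

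\smallskip

We treat the question as a problem of homogenisation in the space of configurations of the chain. Our results are instances of the rule
\begin{equation}\label{rule}
D_N\approx\frac{\text{typical partition function}}{\text{mean partition function}}.
\end{equation}
Indeed, $D_N$ is an effective conductivity divided by the mean partition function. Exceptionally favourable regions do not percolate, so they do not improve the conductivity. This gives the upper bound, in the spirit of critical path analysis~\cite{AHL}.

The main task is the lower bound. One must carry the chain over arbitrarily large distances while keeping, at every stage, nearly all of the entropy that is typically available. We do so by sliding the chain along a much longer random path, assembled from independent equilibrium samples and short connecting links. For weak repulsion the samples sit in obstacle-free balls, as in the static picture of Goldschmidt and Shiferaw~\cite{GS}. For general repulsion we have no information on their shape, and we keep them apart by random translations.

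\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:problem} describes the medium and the dynamics, and Section~\ref{sec:results} contains the statements of our theorems.

In Section~\ref{sec:general} we prove general upper and lower bounds on the conductivity and deduce Theorem~\ref{thm:formula}. In Section~\ref{sec:sharp} we use the same bounds to prove Theorem~\ref{thm:sharp}.

Appendix~\ref{app} supplies an estimate on planar partition functions which is needed for Theorem~\ref{thm:exp}.

\subsection*{List of notation}
\addcontentsline{toc}{subsection}{List of notation}

\begin{longtable}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\
\hline\hline
$|x|$, $|x|_2$ & Supremum norm and Euclidean norm\\
$\|\cdot\|$, $\langle\cdot,\cdot\rangle$ & Norm and scalar product of $\ell^2(\Z^d)$\\
$B_r(x)$, $B_r$ & The cube $\{y\in\Z^d:|y-x|\le r\}$, and $B_r(0)$\\
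$\cC$ & Infinite open cluster\\
$D_N$, $\sigma_N$ & Diffusion constant and conductivity, see \eqref{defD}--\eqref{defsigma}\\
$G_R(x)$ & Local connectivity event, see Section~\ref{sec:setting}\\
$|\gamma|$, $\ell(\gamma)$ & Number of sites visited by a path, and its local times\\
$H(\gamma)$, $w(\gamma)$ & Energy and weight \eqref{defw}\\
$Z_N$, $Z_N^*$ & Partition function and its local maximum \eqref{defZ}\\
\hline
\end{longtable}

\section{Statement of the problem}\label{sec:problem}

\subsection{Geometric and probabilistic setting}\label{sec:setting}

Let $d\ge2$. Under $\Pro=\Pro_p$ each site of $\Z^d$ is independently \emph{open} with probability $p$, and is an obstacle otherwise. We write $\omega$ for the environment and $\tau_x$ for the shifts. We always assume $p_c<p<1$, where $p_c$ is the threshold of site percolation. We denote the infinite open cluster by $\cC$ and put $\theta:=\Pro(0\in\cC)>0$. Constants $c,C$ depend only on $d$ and $p$, unless a further dependence is displayed.

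For an integer $R\ge1$, a site $x$ is \emph{$R$-large} if it belongs to an open cluster of diameter at least $R$. This event is increasing and is determined by the sites of $B_R(x)$. Let $G_R(x)$ be the event that any two $R$-large sites of $B_R(x)$ are joined by an open path of length at most $C_0R$. For a suitable $C_0=C_0(d,p)$ and every $k$, we have
\begin{equation}\label{perc}
\Pro\big(G_R(0)^c\big)+\Pro(0\text{ is $R$-large},\ 0\notin\cC)=O(R^{-k})\qquad\text{as }R\to\infty.
\end{equation}
This goes back to Antal and Pisztora~\cite{AP}. For site percolation, see \cite[Theorem~1.3 and Section~2.1]{DRS}. The second term is at most the first plus $\Pro(B_R\cap\cC=\emptyset)$, which is also estimated there.

\subsection{Mathematical model}

A \emph{path} of length $n$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Z^d$ in which consecutive sites are nearest neighbours. Its local times are $\ell(\gamma)_x:=\#\{i:\gamma_i=x\}$. Given $\beta\in[0,\infty)$, put
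\begin{equation}\label{defw}
H(\gamma):=\#\{i<j:\gamma_i=\gamma_j\}=\sum_x\binom{\ell(\gamma)_x}{2},\qquad w(\gamma):=e^{-\beta H(\gamma)}.
\end{equation}
The case $\beta=0$ is the \emph{ideal} chain, and $\beta>0$ is the \emph{self-repelling} (Domb--Joyce) chain. Define
\begin{equation}\label{defZ}
Z_n(x):=\sum_{\substack{\gamma\text{ open of length }n\\ \gamma_0=x}}w(\gamma),\qquad
Z_n^*:=\max\{Z_n(x):x\in B_n\text{ is $n$-large}\},
\end{equation}
with $\max\emptyset=0$, and write $Z_n:=Z_n(0)$. Since $H$ cannot decrease when a path is extended,
\begin{equation}\label{mono}
Z_{n+s}(x)\le(2d)^sZ_n(x).
\end{equation}

A \emph{configuration} is a path of length $N\ge4$, and its entries are called monomers. We write $\gamma\sim\gamma'$ if two configurations differ in exactly one monomer. The polymer follows the Metropolis dynamics: it jumps from $\gamma$ to each open $\gamma'\sim\gamma$ at rate $\min\{1,w(\gamma')/w(\gamma)\}$. On $\cC$ this is a reversible Markov process with conductances
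\[
a(\gamma,\gamma'):=\min\{w(\gamma),w(\gamma')\}\,\mathbf 1\{\gamma,\gamma'\subset\cC\}.
\]
The environment and the configuration, both seen from the first monomer, form a Markov process with bounded rates and reversible probability measure
\[
\Q(\mathrm d\omega,\gamma):=\frac{w(\gamma)\mathbf 1\{\gamma_0=0,\ \gamma\subset\cC\}}{\E[Z_N;\,0\in\cC]}\,\Pro(\mathrm d\omega).
\]
Let $X_t$ be the centre of mass at time $t$. The \emph{diffusion constant} is
\begin{equation}\label{defD}
D_N:=\lim_{t\to\infty}\frac{\E_\Q|X_t-X_0|_2^2}{2dt}.
\end{equation}
The centre of mass stays within distance $N$ of the first monomer. Hence, by the standard theory of reversible processes~\cite{KV,DFGW}, the limit exists and
\begin{equation}\label{Dsigma}
D_N=\frac{\sigma_N}{\E[Z_N;\,0\in\cC]},
\end{equation}
where, for every $\mathbf e\in\R^d$,
\begin{equation}\label{defsigma}
\begin{gathered}
\sigma_N|\mathbf e|_2^2=\inf_\phi\frac12\,\E\sum_{\gamma:\,\gamma_0=0}\ \sum_{\gamma'\sim\gamma}a(\gamma,\gamma')\big(u(\gamma')-u(\gamma)\big)^2,\\
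u(\gamma):=\mathbf e\cdot\gamma_0+\phi(\tau_{\gamma_0}\omega,\gamma-\gamma_0).
\end{gathered}
\end{equation}
The infimum is over $\phi\in L^2(\Q)$ or, equivalently, over bounded $\phi$. It is a multiple of $|\mathbf e|_2^2$ by the symmetries of the lattice. Harris' inequality gives
\begin{equation}\label{harris}
\theta\,\E Z_N\le\E[Z_N;\,0\in\cC]\le\E Z_N.
\end{equation}

\section{Main results}\label{sec:results}

Our first theorem is the precise form of \eqref{rule} for an arbitrary strength of repulsion.

\begin{theorem}\label{thm:formula}
Let $d\ge2$ and $\beta\in(0,\infty)$. For all but countably many $p\in(p_c,1)$, the deterministic limits
\[
f_{\rm a}:=\lim_{N\to\infty}\frac1N\log\E Z_N,\qquad f_{\rm q}:=\lim_{N\to\infty}\frac1N\log Z_N
\]
exist, the second in $\Pro(\,\cdot\,|\,0\in\cC)$-probability, and
\[
\lim_{N\to\infty}\frac1N\log D_N=f_{\rm q}-f_{\rm a}.
\]
\end{theorem}

When the repulsion is weak or absent, the barrier can be computed. Let $V_d$ be the volume of the Euclidean unit ball, and let $\lambda_1$ be the first Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in that ball. Put
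\[
c_*:=\lambda_1\Big(\frac{V_d}{d}\log\frac1p\Big)^{2/d}.
\]

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $p\in(p_c,1)$. As $M:=\min\{N,1/\beta\}\to\infty$, uniformly in $N$ and $\beta\ge0$,
\[
\log D_N=-(c_*+o(1))\frac{N}{(\log M)^{2/d}}.
\]
In particular, the ideal chain satisfies $\log D_N\sim-c_*N/(\log N)^{2/d}$.
\end{theorem}

Thus the barrier for the ideal chain is sublinear in $N$, but only by a power of $\log N$. A small repulsion makes it linear.

\begin{theorem}\label{thm:exp}
Let $p\in(p_c,1)$. There is $\beta_0(d,p)>0$, with $\beta_0=\infty$ if $d=2$, such that for every $\beta\in(0,\beta_0)$ and all sufficiently large $N$,
\[
e^{-CN}\le D_N\le e^{-c(\beta)N},\qquad c(\beta)>0.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:tubes} gives $\sigma_N\ge e^{-o(N)}$, and $\E Z_N\le(2d)^N$. This proves the lower bound. For small $\beta$ the upper bound is contained in Theorem~\ref{thm:sharp}. For $d=2$ it follows from Propositions~\ref{prop:upper} and~\ref{prop:planar}, together with \eqref{Dsigma} and \eqref{harris}.
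\end{proof}

\begin{remark}
\begin{enumerate}
\item[(a)] In the cases covered by Theorems~\ref{thm:sharp} and~\ref{thm:exp}, $D_N$ is positive for large $N$ and decays faster than $\exp(-N^s)$ for every $s<1$. This excludes the stretched exponential laws of~\cite{Ma,CH} as asymptotic laws for this model. They may still describe short chains or finite times.
\item[(b)] For $d\ge3$ and $\beta\ge\beta_0$ we do not decide whether $f_{\rm q}<f_{\rm a}$. Theorem~\ref{thm:formula} reduces exponential decay to this static question, whose analogue for the self-avoiding walk is discussed in~\cite{La}. We do not treat $\beta=\infty$.
\item[(c)] The exceptional values in Theorem~\ref{thm:formula} are the possible jumps of a monotone function of $p$. We do not prove that there are none. The bounds \eqref{twosided} below hold for every $p$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:general}

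We begin with two elementary facts about the energy. We then bound $\sigma_N$ from above and below, and assemble the proof at the end of the section.

\begin{lemma}\label{lem:energy}
Let $\eta,\gamma^1,\dots,\gamma^k$ be paths, and let $\Lambda:\Z^d\to\{0,1,2,\dots\}$ satisfy $\ell(\eta)\le\sum_i\ell(\gamma^i)+\Lambda$. Put $I:=\sum_{i\ne i'}\langle\ell(\gamma^i),\ell(\gamma^{i'})\rangle$. Then
\[
H(\eta)\le\sum_iH(\gamma^i)+I+\|\Lambda\|^2+\|\Lambda\|\Big(\sum_i\|\ell(\gamma^i)\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $P:=\sum_i\ell(\gamma^i)$. Counting pairs gives $H(\eta)\le\sum_iH(\gamma^i)+\frac12I+\langle P,\Lambda\rangle+\frac12\|\Lambda\|^2$. Now use $\|P\|^2=\sum_i\|\ell(\gamma^i)\|^2+I$ and $\sqrt I\,\|\Lambda\|\le\frac12(I+\|\Lambda\|^2)$.
\end{proof}

Suppose that $\beta>0$. Call a path of length $n\ge1$ \emph{regular} if $\|\ell(\gamma)\|^2\le\kappa n$. Since $2H(\gamma)=\|\ell(\gamma)\|^2-n-1$, we can fix $\kappa=\kappa(d,\beta)$ such that
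\begin{equation}\label{regular}
\sum_{\substack{\gamma\text{ of length $n$, not regular}\\ \gamma_0=0}}w(\gamma)\le e^{-2n}p_c^{\,n}.
\end{equation}
The right-hand side is at most $\frac12e^{-n}$. For large $n$ it is also at most $e^{-n}\E Z_n$, because $\E Z_n\ge p^{n+1}$.

\medskip

The upper bound on the conductivity comes from a test function which is constant near the traps.

\begin{proposition}\label{prop:upper}
There is $\e_0=\e_0(d)>0$ such that, for every $\beta\ge0$ and $A>0$,
\[
\Pro(Z_N^*>A)\le\e_0\quad\Longrightarrow\quad\sigma_N\le CN^2A.
\]
\end{proposition}

\begin{proof}
Call $x$ a \emph{trap} if it is $N$-large and $Z_N(x)>A$. Let $\mathcal B$ be the set of sites within distance $2$ of a trap. Split $\mathcal B$ into components, regarding sites with $|x-y|=1$ as adjacent. If $y\in\mathcal B$ and $Nz$ is a point of $N\Z^d$ nearest to $y$, then $B_N(Nz)$ contains a trap. This event has probability at most $\e_0$ and is determined by $B_{2N}(Nz)$. For small $\e_0$, the Peierls argument on $N\Z^d$ shows that all components are finite, and that the diameter of the component of the origin has second moment at most $CN^2$.

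For $x\in\mathcal B$ let $U(x)$ be the minimum of $y\cdot e_1$ over the component of $x$. For $x\notin\mathcal B$ let $U(x):=x\cdot e_1$. Then $u(\gamma):=U(\gamma_0)$ is admissible in \eqref{defsigma} with $\mathbf e=e_1$. Only moves of the first monomer change $u$. There are at most $2d$ of them from a given configuration, and they displace it by at most $2$. They do not change $u$ if $\gamma_0$ is a trap. If $0\in\cC$ is not a trap, then $Z_N\le A$. Therefore
\[
\sigma_N\le dA\,\E\max_{x\in B_2}|U(x)-U(0)|^2\le CN^2A.\qedhere
\]
\end{proof}

For the lower bound we arrange families of paths along the bonds of a planar sublattice.

\begin{definition}\label{def:network}
Let $m\ge L\ge1$ and $K\ge1$ be integers, and let $h,j\ge0$. A \emph{network} consists of vectors $v_1,v_2\in\Z^d$ and non-empty sets $\cT_1,\cT_2$ of paths of length $m$. For $z\in\Z^2$ put $x_z:=z_1v_1+z_2v_2$, and for the bond $b=\{z,z+e_i\}$ put $\cT_b:=x_z+\cT_i$. We require the following.
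\begin{enumerate}
\item[(N1)] We have $|x_z|\ge L|z|/3$ for all $z$. Each path of $\cT_i$ lies in $B_{KL}$, starts in $B_L$ and ends in $B_L(v_i)$.
\item[(N2)] For every finite set $E$ of bonds and every choice of $\gamma^b\in\cT_b$, $b\in E$,
\[
\|\ell(\gamma^b)\|^2\le h,\qquad\sum_{b\ne b'\in E}\langle\ell(\gamma^b),\ell(\gamma^{b'})\rangle\le j\,\#E.
\]
\end{enumerate}
We denote by $Y_b$ the total weight of the open paths in $\cT_b$ whose sites are $L$-large.
\end{definition}

\begin{proposition}\label{prop:lower}
For each $K$ there is $\e(K)>0$, depending also on $d$ and $p$, with the following property. Let $\beta\ge0$ and $g\in\R$. Suppose that a network satisfies
\begin{equation}\label{N3}
\Pro(G_L(0))\ge1-\e(K),\qquad\Pro(Y_b\ge e^{gm})\ge1-\e(K)\quad\text{for all }b.
\end{equation}
Then for $N\ge Cm$ we have $\log\sigma_N\ge gN-C\mathcal R-C(K)$, where
\[
\mathcal R:=(1+|g|)\Big(m+\frac{NL}m\Big)+\beta h+\frac{\beta N}m\big(j+L+\sqrt{hL}\big)+\log N.
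\]
\end{proposition}

\begin{proof}
\emph{Step 1: disjoint crossings.} As is usual for resistor networks~\cite{CC}, we first look for many disjoint channels. Call $z\in\Z^2$ \emph{good} if $G_L(x_z)$ occurs and $Y_b\ge e^{gm}$ for the four bonds at $z$. This event has probability at least $1-5\e(K)$. It is determined by $B_r(x_z)$, where $r:=(2K+C_0+2)L$. By (N1), its range of dependence in $z$ is at most $C(K)$.

Suppose that $[0,n]^2$ has fewer than $n/2$ vertex-disjoint left-to-right crossings by good sites. By Menger's theorem and planar duality, there is then a self-avoiding top-to-bottom path, with diagonal steps allowed, which contains fewer than $n/2$ good sites. At least $n/2$ of its first $n+1$ sites are not good. This has probability at most
\[
(n+1)\,8^n\,2^{n+1}(5\e(K))^{n/C(K)},
\]
which tends to zero if $\e(K)$ is small.

Put $W_n:=\bigcup_{z\in[0,n]^2}B_r(x_z)$. The square has at most $4n^2$ sites. Hence, using also \eqref{perc}, for large $n$ the following event has probability at least $\frac12$: there are at least $n/4$ disjoint self-avoiding good crossings, each with at most $16n$ sites, and every $\lfloor n/4\rfloor$-large site of $W_n$ belongs to $\cC$. Fix an environment in this event, and one of the crossings, $(z^0,\dots,z^k)$.

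\smallskip
\emph{Step 2: sliding along a random path.} For each bond $b$ of the crossing, independently, choose one of the paths counted by $Y_b$, with probability $w(\gamma)/Y_b$. Orient it in the direction of the crossing and call it a \emph{piece}. Join the end of each piece to the start of the next by a shortest open path, called a \emph{link}. The events $G_L(x_{z^i})$ ensure that links exist and have length at most $C_0L$.

The concatenation is a random path $\Gamma=(\Gamma_0,\dots,\Gamma_T)$ with $T\le Cmn$. It lies in $\bigcup_iB_r(x_{z^i})$. For large $n$ its diameter is at least $n/4$, so it lies in $\cC$.

For even $t\in[0,T-N-2]$ and $0\le i\le N+1$, define the configuration
\[
\eta^{t,i}:=(\underbrace{\Gamma_{t+2},\dots,\Gamma_{t+i+1}}_{i\text{ monomers}},\ \Gamma_{t+i},\dots,\Gamma_{t+N}).
\]
The configurations $\eta^{t,i}$ and $\eta^{t,i+1}$ agree except possibly in monomer $i$, and $\eta^{t,N+1}=\eta^{t+2,0}$. In other words, a kink runs down the chain and advances it by two steps, as in~\cite{dG}. For $\eta\sim\eta'$, let $\Phi(\eta,\eta')$ be the expected number of pairs $(t,i)$ such that $(\eta^{t,i},\eta^{t,i+1})=(\eta,\eta')$. The expectation is over the choice of pieces. Clearly
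\begin{equation}\label{mass}
\sum\Phi\le CN^2n.
\end{equation}

\smallskip
\emph{Step 3: the flow is spread out.} We claim that
\begin{equation}\label{congestion}
\Phi(\eta,\eta')\le\Theta\,a(\eta,\eta'),\qquad\Theta:=e^{-gN+C\mathcal R}.
\end{equation}
The pair $(\eta,\eta')$ determines $i$, and hence the segment $\zeta=(\Gamma_{t+2},\dots,\Gamma_{t+N})$. Each of $\eta,\eta'$ consists of the monomers of $\zeta$ and two more.

Let $q$ be the number of pieces whose time intervals lie in $[t+2,t+N]$. The rest of this interval is covered by $q+1$ links and at most two further pieces. Since $N\ge Cm$, we have
\begin{equation}\label{q}
1\le q\le N/m,\qquad 0\le N-qm\le C(m+NL/m).
\end{equation}
By the \emph{pattern} at time $t$ we mean the following data: the number $q$, the index of the first of these $q$ pieces, its starting time minus $t$, and the lengths of the links between the $q$ pieces. The first piece starts within distance $N$ of $\eta_0$, so by (N1) there are at most $CN^2$ choices for its index. The number of patterns compatible with $(\eta,\eta')$ is thus at most
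\begin{equation}\label{patterns}
CN^4(C_0L+1)^{N/m}\le e^{C\mathcal R}.
\end{equation}

Fix one such pattern. In each realisation it occurs for at most one $t$. Together with $\zeta$ it prescribes the values $\zeta^1,\dots,\zeta^q$ of $q$ specified pieces. By independence, its contribution to $\Phi(\eta,\eta')$ is at most
\begin{equation}\label{onepattern}
e^{-gmq}\prod_{s=1}^qw(\zeta^s).
\end{equation}

If the contribution is not zero, take a realisation in which it occurs. Apply Lemma~\ref{lem:energy} to the at most $q+2$ pieces above, with $\Lambda$ counting the $q+1$ links and the two extra monomers. Each link is self-avoiding and lies within distance $(C_0+1)L$ of its own point $x_z$. By (N1) we have $\Lambda\le C$ everywhere, so $\|\Lambda\|^2\le CqL$. With (N2) this gives
\[
\max\{H(\eta),H(\eta')\}\le\sum_{s=1}^qH(\zeta^s)+h+Cq\big(j+L+\sqrt{hL}\big).
\]
Hence $\prod_sw(\zeta^s)\le e^{C\mathcal R}a(\eta,\eta')$. Combining this with \eqref{q}--\eqref{onepattern} proves \eqref{congestion}.

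\smallskip
\emph{Step 4: conclusion.} By (N1), $v_1$ has Euclidean distance at least $1/3$ from $\R v_2$. So there is $\mathbf e$ with $\mathbf e\cdot v_1=1$, $\mathbf e\cdot v_2=0$ and $|\mathbf e|_2\le3$. Fix a bounded $\phi$, let $u$ be as in \eqref{defsigma}, and write $\nabla u:=u(\eta')-u(\eta)$.

From the first to the last configuration of Step~2, the function $u$ increases by $n$, up to an error which is bounded independently of $n$. For large $n$, the Cauchy--Schwarz inequality, \eqref{mass} and \eqref{congestion} therefore give
\[
\frac{n^2}4\le\Big(\sum\Phi\,|\nabla u|\Big)^2\le CN^2n\,\Theta\sum_{\Phi>0}a\,|\nabla u|^2.
\]
The crossings are disjoint, so by (N1) a given pair $(\eta,\eta')$ has $\Phi>0$ for at most $C(K)$ of them. Summing over the crossings, we find that with probability at least $\frac12$,
\[
\sum_{\eta:\,\eta_0\in W_n}\ \sum_{\eta'\sim\eta}a\,|\nabla u|^2\ge\frac{n^2}{C(K)N^2\Theta}.
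\]
Take expectations, and use stationarity and $\#W_n\le C(K)N^dn^2$. Since $\phi$ was arbitrary, $\sigma_N\ge(C(K)N^{d+2}\Theta)^{-1}$.
\end{proof}

To verify \eqref{N3} we need to turn a probability which is merely bounded below into one close to $1$. We use a sharp threshold on a torus, as in~\cite{BR}.

\begin{lemma}\label{lem:threshold}
Let $0<p'<p<1$. Let $A_m$ be increasing events determined by $B_m$, where $m\to\infty$ along a sequence. If $\Pro_{p'}(\bigcup_{x\in B_m}\tau_xA_m)$ stays bounded away from zero, then $\Pro_p(\bigcup_{x\in B_{\delta m}}\tau_xA_m)\to1$ for every $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
On the torus $(\Z/10m\Z)^d$ let $\hat A_m$ be the union of all translates of $A_m$. By \cite[Theorem~2.1]{FK}, an increasing event on $n$ sites which is invariant under a transitive group passes from probability $\e$ to probability $1-\e$ within a parameter interval of length $O(\log(1/\e)/\log n)$. Thus $\Pro_p(\hat A_m)\to1$. The torus is covered by $k=k(d,\delta)$ translates of $B_{\delta m}$. Harris' inequality gives
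\[
\Big(1-\Pro_p\Big(\bigcup_{x\in B_{\delta m}}\tau_xA_m\Big)\Big)^k\le1-\Pro_p(\hat A_m)\to0.\qedhere
\]
\end{proof}

For fixed $\beta>0$ define
\begin{equation}\label{deff}
f(p):=\inf\big\{g:\Pro_p(Z_N^*\ge e^{gN})\to0\text{ as }N\to\infty\big\}.
\end{equation}
This function is non-decreasing. It takes values in $[0,\log2d]$, because $Z_N^*\ge1$ when $0\in\cC$. We now build a network which nearly attains it.

\begin{proposition}\label{prop:tubes}
Let $\beta>0$ and $p_c<p'<p<1$. At density $p$ we have $\liminf_NN^{-1}\log\sigma_N\ge f(p')$.
\end{proposition}

\begin{proof}
Fix $g\in(-1,f(p'))$ and $\delta\in(0,1/15)$. Let $J>2/\delta$ be an integer, to be chosen in terms of $\delta$, $\beta$ and $d$ only. We take $m$ large along a sequence for which $\Pro_{p'}(Z_m^*\ge e^{gm})$ is bounded away from zero. Put $r:=\lceil m/J\rceil$ and $s:=\lfloor\delta m\rfloor$, so that $r\le s$.

\smallskip
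\emph{Step 1: fixing a coarse shape.} Cut a regular path $\gamma$ of length $m$, starting at the origin, at the times $t_k:=\lfloor km/J\rfloor$. This gives segments $\gamma^1,\dots,\gamma^J$. Let $y_k$ be a point of $r\Z^d$ nearest to $\gamma_{t_k}$, and put $h_k:=\lceil\|\ell(\gamma^k)\|/\sqrt r\,\rceil$. We call $(y_k,h_k)_{k\le J}$ the \emph{type} of $\gamma$. Since $\sum_k\|\ell(\gamma^k)\|^2\le4\kappa m$, we have
\begin{equation}\label{hk}
\sum_kh_k\le(1+2\sqrt\kappa)J.
\end{equation}
Thus the number of types is bounded independently of $m$.

Given a type, let $A_m$ be the event that $0$ is $m$-large and that the open regular paths of this type have total weight at least $e^{(g-\delta)m}$. By \eqref{regular} and the pigeonhole principle, we can choose a type for each large $m$ so that the events $A_m$ satisfy the hypothesis of Lemma~\ref{lem:threshold}. After a reflection we may assume that $y_J\cdot e_1\ge0$.

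Let $\cT$ consist of the translates, by vectors in $B_r$, of the regular paths of the chosen type. With $\Pro_p$-probability tending to one, the open paths of $\cT$ with $m$-large sites have total weight at least $e^{(g-\delta)m}$. The $k$-th segment of any path of $\cT$ lies in $B_{3r}(y_k)$.

\smallskip
\emph{Step 2: the network.} Let $\mathsf R$ be the rotation by a right angle in the first two coordinates, and put $v:=y_J+10se_1$. For $\xi_1,\xi_2,\xi_3\in B_s$ define
\[
v_1:=v+\xi_1,\qquad v_2:=\mathsf Rv+\xi_2,\qquad\cT_1:=\cT,\qquad\cT_2:=\mathsf R\cT+\xi_3,
\]
and take $L:=15s$ and $K:=\lceil1/\delta\rceil$. Project onto the first two coordinates. There $z_1v+z_2\mathsf Rv$ has Euclidean norm at least $10s|z|_2$, whereas $z_1\xi_1+z_2\xi_2$ has norm at most $2s|z|_2$. Hence $|x_z|\ge5s|z|$. The paths of $\cT_i$ lie in $B_{2m}$, start in $B_{2s}$ and end in $B_{14s}(v_i)$. This proves (N1). By Step~1 and \eqref{perc}, condition \eqref{N3} holds for large $m$ with $g-\delta$ in place of $g$.

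\smallskip
\emph{Step 3: choosing the translations.} The $k$-th segment of a path of $\cT_b$ lies in $B_{3r}(y_k^b)$. Here $y_k^b=x_z+y_k$ if $b=\{z,z+e_1\}$, and $y_k^b=x_z+\mathsf Ry_k+\xi_3$ if $b=\{z,z+e_2\}$. So for $\gamma\in\cT_b$ and $\gamma'\in\cT_{b'}$,
\[
\langle\ell(\gamma),\ell(\gamma')\rangle\le I(b,b'):=r\sum_{k,k'}h_kh_{k'}\mathbf 1\{|y_k^b-y_{k'}^{b'}|\le6r\}.
\]
By (N1), $I(b,b')=0$ unless $b'$ is within distance $C/\delta$ of $b$.

Let $\xi_1,\xi_2,\xi_3$ be independent and uniform in $B_s$. If $b\ne b'$, then $y_k^b-y_{k'}^{b'}$ is a fixed vector plus an integer combination of $\xi_1,\xi_2,\xi_3$ with at least one non-zero coefficient. It therefore lies in $B_{6r}$ with probability at most $C(r/s)^d$. By \eqref{hk}, the mean of $\sum_{b'\ne b}I(b,b')$ is at most
\[
C(\beta)\,\delta^{-2}(r/s)^d\,rJ^2\le C(\beta)\,\delta^{-d-2}J^{1-d}\,m.
\]
Since $d\ge2$, we can choose $J$ so that this is at most $\delta m/2$. Then some choice of $\xi_1,\xi_2,\xi_3$ gives $\sum_{b'\ne b}I(b,b')\le\delta m$ for both $b=\{0,e_1\}$ and $b=\{0,e_2\}$, and hence for all $b$. Thus (N2) holds with $h=\kappa m$ and $j=\delta m$.

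Fix a large $m$ and let $N\to\infty$ in Proposition~\ref{prop:lower}. We obtain $\liminf_NN^{-1}\log\sigma_N\ge g-C(\beta)\sqrt\delta$. It remains to let $\delta\to0$ and $g\to f(p')$.
\end{proof}

A simpler concatenation controls the mean partition function $\E Z_n=\sum_{\gamma_0=0}w(\gamma)p^{|\gamma|}$.

\begin{lemma}\label{lem:annealed}
Let $\beta\ge0$ and put $F_n:=\log((2d)^{-n}\E Z_n)\le0$. Suppose that the paths with $\|\ell(\gamma)\|^2\le h$ contribute at least half of $\E Z_m$. Then, for all $N$,
\[
F_N\ge\lceil N/m\rceil\Big(F_m-Cm^{3/4}-C\beta\big(m^{3/4}+m^{3/8}\sqrt h\big)\Big).
\]
\end{lemma}

\begin{proof}
Put $k:=\lceil N/m\rceil$ and $s:=\lceil m^{3/4}\rceil$. Consider the paths of length $m$ from the origin with $\|\ell(\gamma)\|^2\le h$ and $\gamma_m\cdot e_1\ge0$. Let $\mu$ be the probability measure on them which is proportional to $w(\gamma)p^{|\gamma|}$. Its normalising constant is at least $\frac14\E Z_m$.

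Concatenate $k$ independent samples from $\mu$, inserting between samples $i$ and $i+1$ a fixed shortest lattice path with displacement $\xi_i$. Here the $\xi_i$ are independent and uniform in $B_s(2se_1)$. Each step of this construction advances the first coordinate by at least $s$. The local times $\Lambda$ of the inserted paths therefore satisfy $\Lambda\le C$ and $\|\Lambda\|^2\le Cks$. Moreover, samples $i<i'$ can meet only if $i'-i\le2m/s$. Averaging over $\xi_i$, the scalar product of their local times has mean at most $(m+1)^2s^{-d}$. So the quantity $I$ of Lemma~\ref{lem:energy} has mean at most $Ckm^3s^{-3}\le Ckm^{3/4}$.

For fixed $\xi=(\xi_i)$, the concatenation determines the samples and has a fixed length $T\in[km,km+Cks]$. By Lemma~\ref{lem:energy} and Jensen's inequality,
\[
\E Z_T\ge p^{Cks}\big(\tfrac14\E Z_m\big)^k\exp\Big(-\beta\,E_\mu[I\,|\,\xi]-C\beta k\big(s+\sqrt{sh}\big)\Big).
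\]
We have $F_N\ge F_T$ by \eqref{mono}. Take logarithms and average over $\xi$.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By \eqref{regular}, Lemma~\ref{lem:annealed} applies with $h=\kappa m$ for all large $m$. It gives $\liminf F_N/N\ge\limsup F_m/m$, so $f_{\rm a}$ exists for every $p$. Propositions~\ref{prop:upper} and~\ref{prop:tubes}, with \eqref{Dsigma} and \eqref{harris}, give
\begin{equation}\label{twosided}
f(p-)-f_{\rm a}\le\liminf_{N\to\infty}\frac{\log D_N}N\le\limsup_{N\to\infty}\frac{\log D_N}N\le f(p)-f_{\rm a}.
\end{equation}
Let $p$ be a continuity point of $f$; this excludes at most countably many values. It remains to show that $N^{-1}\log Z_N\to f(p)$ in probability on $\{0\in\cC\}$. On this event $Z_N\le Z_N^*$, which gives the upper bound.

For the lower bound, let $-1<g<f(p)$ and choose $p_c<p'<p''<p$ with $g<f(p')$. Propositions~\ref{prop:upper} and~\ref{prop:tubes} imply that $\Pro_{p''}(Z_N^*>e^{gN})>\e_0$ for all large $N$. Fix $\delta\in(0,1)$. By Lemma~\ref{lem:threshold}, with $\Pro_p$-probability tending to one there is an $N$-large site $x\in B_{\delta N}$ with $Z_N(x)>e^{gN}$.

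If in addition $0\in\cC$ and $G_{\lceil\delta N\rceil}(0)$ occurs, then a self-avoiding open path of length $s\le C\delta N$ joins $0$ to $x$. Prefix it to the regular open paths from $x$. By \eqref{mono}, \eqref{regular} and Lemma~\ref{lem:energy},
\[
Z_N\ge(2d)^{-s}Z_{N+s}\ge\tfrac12\exp\big(gN-C(\beta)\sqrt\delta\,N\big).
\]
Since $\delta$ and $g$ are arbitrary, $f_{\rm q}$ exists and equals $f(p)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Throughout this section $\delta\in(0,1/10)$ is fixed, and $M=\min\{N,1/\beta\}$ is large in terms of $d$, $p$ and $\delta$. Put
\[
\alpha:=V_d\log(1/p),\qquad\lambda:=c_*(\log M)^{-2/d},\qquad\text{so that}\quad\alpha(\lambda_1/\lambda)^{d/2}=d\log M.
\]
Let $S$ be simple random walk and $P$ its transition operator. For $U\subset\Z^d$ let $\rho(U)$ be the norm of $\mathbf 1_UP\mathbf 1_U$ on $\ell^2(\Z^d)$. If $U$ is finite, it contains at least $(2d\rho(U))^n$ paths of length $n$. To see this, test the $n$-th power of the operator against its normalised non-negative eigenvector, which is bounded by $1$.

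We use two classical facts. First, the set $U_R$ of lattice points in a Euclidean ball of radius $R$ satisfies
\begin{equation}\label{ball}
\rho(U_R)=1-(\lambda_1+o(1))R^{-2}\qquad\text{as }R\to\infty.
\end{equation}
Second, by the theorem of Donsker and Varadhan~\cite{DV},
\begin{equation}\label{DV}
-\log E\big[p^{|S[0,n]|}\big]\sim\min_{R>0}\big(\alpha R^d+\lambda_1nR^{-2}\big)\qquad\text{as }n\to\infty.
\end{equation}

For the lower bound we let the chain pass from one obstacle-free ball to the next.

\begin{proposition}\label{prop:sharplower}
For large $M$ we have $\log\sigma_N\ge N\log2d-(1+C\delta)\lambda N$.
\end{proposition}

\begin{proof}
Take $m:=\lfloor M^{1-\delta}\rfloor$, $L:=\lfloor M^{1-2\delta}\rfloor$, $K:=1$ and $v_i:=Le_i$. Let $\cT_1=\cT_2$ be the set of all paths of length $m$ in $[0,L]^d$. This is a network with $h=(m+1)^2$ and $j=Cm^2$.

Define $R$ by $\alpha R^d=d(1-4\delta)\log M$, and put $r:=\lceil M^\delta\rceil$. The cube $[0,L]^d$ contains at least $cM^{d(1-3\delta)}$ disjoint cubes $B_r(y)$. For each of them consider the event that $y+U_R$ is open and $y$ is $r$-large. These events are independent. By Harris' inequality each has probability at least $\theta M^{-d(1-4\delta)-o(1)}$. So one of them occurs with probability tending to one. By \eqref{perc}, with probability tending to one every $r$-large site of $[0,L]^d$ belongs to $\cC$.

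When both events occur, $Y_b\ge(2d\rho(U_R))^me^{-\beta(m+1)^2}$ for $b=\{0,e_1\}$ and $b=\{0,e_2\}$. Since $\beta m\le M^{-\delta}$, formula \eqref{ball} shows that \eqref{N3} holds with $g:=\log2d-(1-5\delta)^{-2/d}\lambda$. Finally, $N\ge M$ and $\beta\le1/M$ give $\mathcal R\le CNM^{-\delta}=o(\lambda N)$. The claim follows from Proposition~\ref{prop:lower}.
\end{proof}

The converse rests on the fact that better regions are more than a distance $M$ apart. An ideal chain cannot reach them, and a self-repelling chain cannot store enough monomers in them.

\begin{proposition}\label{prop:sharpupper}
As $M\to\infty$ we have $\Pro\big(Z_N^*>(2d)^Ne^{-(1-2\delta)\lambda N}\big)\to0$.
\end{proposition}

\begin{proof}
Put $\lambda':=(1-\delta)\lambda$ and $r:=\lceil(\log M)^2\rceil$. Call $x$ \emph{deep} if the set of open sites of $B_r(x)$ has $\rho>e^{-\lambda'}$.

\smallskip
\emph{Step 1: deep sites are rare.} Counting open paths in $B_r$ and taking expectations, we get for every $n$
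\[
\Pro(0\text{ is deep})\le\#B_r\;e^{\lambda'n}E\big[p^{|S[0,n]|}\big].
\]
Let $R_0:=(\lambda_1/\lambda')^{1/2}$ and $n:=\lfloor d\alpha R_0^d/(2\lambda')\rfloor$. Up to the rounding of $n$, the minimum in \eqref{DV} is attained at $R_0$. Both $\alpha R_0^d=(1-\delta)^{-d/2}d\log M$ and $\lambda'n$ are of order $\log M$. Therefore
\begin{equation}\label{deep}
\Pro(0\text{ is deep})\le\exp\big(-\alpha R_0^d+o(\log M)\big)\le M^{-d(1+\delta)}.
\end{equation}

\smallskip
\emph{Step 2: a path meets few deep sites.} This is a counting argument of the kind used for greedy lattice paths~\cite{CGGK}. Put $k:=\lceil NM^{-1-\delta/2}\rceil$. Suppose that a path of length $N$ starting in $B_N$ visits, in this order, deep sites $x_1,\dots,x_k$ at mutual distances greater than $2r$. With $x_0:=0$, the increments $x_i-x_{i-1}$ have total $\ell^1$-norm at most $(d+1)N$. There are at most $(CN/k)^{dk}$ such sequences. By independence and \eqref{deep}, such a path exists with probability at most $(CM^{-d\delta/2})^k$, which tends to zero.

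We work on the complementary event. There, every path of length $N$ starting in $B_N$ visits at most
\begin{equation}\label{few}
(k-1)\,\#B_{2r}\le NM^{-1-\delta/3}
\end{equation}
distinct deep sites.

Let $T$ be the number of times at which the path is at a deep site, and put $T_0:=NM^{-\delta/12}$. If $M=N$, then \eqref{few} forces $T=0$. Otherwise $\beta=1/M$, and for $T\ge T_0$ the Cauchy--Schwarz inequality and \eqref{few} give
\[
2\beta H(\gamma)\ge\frac1M\Big(\frac{T^2M^{1+\delta/3}}N-T\Big)\ge NM^{\delta/6}-\frac{2N}M\ge2N.
\]
Thus the paths with $T\ge T_0$ contribute at most $(2d)^Ne^{-N}$ to $Z_N(x)$, for each $x\in B_N$.

\smallskip
\emph{Step 3: the remaining paths.} Let $U$ be the set of open sites which are not deep. A cube $Q$ with $r^d$ sites which meets $U$ lies in $B_r(x)$ for some $x\in U$. So for finitely supported $\psi\ge0$ on $U$ we have $\langle\psi\mathbf 1_Q,P(\psi\mathbf 1_Q)\rangle\le e^{-\lambda'}\|\psi\mathbf 1_Q\|^2$. Each site lies in $r^d$ such cubes, and each bond in $r^{d-1}(r-1)$. Summing over all cubes gives
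\[
\rho(U)\le\frac r{r-1}\,e^{-\lambda'}\le e^{-\lambda'+2/r}.
\]
By the Cauchy--Schwarz inequality, simple random walk stays in $U$ for $n$ steps with probability at most $(2n+1)^{d/2}\rho(U)^n$, whatever its starting point.

Fix the set of the $T<T_0$ times spent at deep sites. There are at most $e^{CT_0\log M}$ choices. The other times form at most $T+1$ intervals, whose numbers of steps $n_i$ satisfy $N-2T\le\sum n_i\le N$. During these intervals an open path stays in $U$. The inequality between arithmetic and geometric means gives $\prod_i(2n_i+1)\le e^{CT_0\log M}$. By the Markov property and $w\le1$, the paths with $T<T_0$ contribute at most
\[
(2d)^N\exp\big(-\lambda'N+2N/r+CT_0\log M\big)
\]
to $Z_N(x)$. The last two terms in the exponent are $o(\lambda N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\delta$ is arbitrary, Propositions~\ref{prop:upper}, \ref{prop:sharplower} and~\ref{prop:sharpupper} give
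\[
\log\sigma_N=N\log2d-(1+o(1))\lambda N.
\]
Apply Lemma~\ref{lem:annealed} with $m:=\lfloor\sqrt M\rfloor$ and $h:=(m+1)^2$. We have $\beta h\le4$, so $F_m\ge-Cm^{d/(d+2)}$ by \eqref{DV}. Hence $0\ge F_N\ge-CNM^{-c}$, and therefore $\log\E Z_N=N\log2d-o(\lambda N)$. The theorem now follows from \eqref{Dsigma} and \eqref{harris}.
\end{proof}

\begin{appendices}

\section{The partition function in the plane}\label{app}

Lacoin~\cite{La} proved the counterpart of the next estimate for the strictly self-avoiding walk in bond percolation. We need it for the weights \eqref{defw}, so we include a proof. It follows his method, which combines a quadratic statistic of the environment with a coarse-graining by lattice animals.

\begin{proposition}\label{prop:planar}
Let $d=2$ and $\beta>0$. There is $c(\beta)>0$ such that $\Pro(Z_N^*>e^{-c(\beta)N}\E Z_N)\to0$.
\end{proposition}

\begin{proof}
Let $s$ be a large integer, and put $\xi_x:=\mathbf 1\{x\text{ is open}\}-p$. For $z\in\Z^2$ define
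\[
Q_z:=B_{2s}(sz),\qquad\Psi_z:=\sum_{x\ne y\in Q_z}\frac{\xi_x\xi_y}{|x-y|}.
\]
Call $z$ \emph{marked} if $\Psi_z\ge s(\log s)^{3/4}$. Since $\E\Psi_z^2\le Cs^2\log s$, this has probability at most $C(\log s)^{-1/2}$.

Let $A\subset Q_z$ contain a self-avoiding path of length $s$. Then
\[
\mathcal E:=\sum_{x\ne y\in A}|x-y|^{-1}\ge cs\log s.
\]
Conditionally on $A$ being open, $\Psi_z$ has mean $(1-p)^2\mathcal E$ and variance at most
\[
Cs^2\log s+C\sum_{y\in Q_z\setminus A}\Big(\sum_{x\in A}\frac1{|x-y|}\Big)^2\le Cs^2\log s+Cs\,\mathcal E.
\]
Here we used that $\sum_y|x-y|^{-1}|x'-y|^{-1}$ is at most $C\log s$ for $x=x'$, and at most $C\log(Cs/|x-x'|)\le Cs/|x-x'|$ otherwise. By Chebyshev's inequality, the conditional probability that $z$ is not marked is at most $C/\log s$. Fix $s$ so large that both error probabilities are at most $\e$, where $(4\e)^{1/50}=1/32$.

An \emph{animal} is a finite connected subset of $\Z^2$ containing the origin. There are at most $16^n$ animals with $n$ sites. In each animal $\cA$ fix a subset $\cA'$ of at least $\#\cA/25$ sites which are congruent modulo $5$. The squares $Q_z$, $z\in\cA'$, are then disjoint. Let $E_\cA$ be the event that fewer than half of the sites of $\cA'$ are marked. By independence,
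\[
\Pro(E_\cA^c)\le(4\e)^{\#\cA'/2}\le32^{-\#\cA}.
\]
Put $n_0:=N/(\kappa s^2)$, and let $\mathcal G$ be the intersection of the events $E_\cA$ over all animals with at least $n_0$ sites. Then $\Pro(\mathcal G^c)\le2^{1-n_0}$.

A regular path $\gamma$ of length $N$ from the origin visits at least $N/\kappa$ sites, by the Cauchy--Schwarz inequality. So the animal $\cA(\gamma):=\{z:\gamma\text{ meets }sz+[0,s)^2\}$ has at least $n_0$ sites. For large $N$ the path is not contained in any single $Q_z$. Hence, for each $z\in\cA(\gamma)$, its trace in $Q_z$ contains a self-avoiding path of length $s$. By independence again,
\[
\Pro(E_{\cA(\gamma)}\,|\,\gamma\text{ is open})\le32^{-n_0}.
\]
Summing over $\gamma$ and using \eqref{regular}, we obtain $\E[Z_N;\mathcal G]\le(32^{-n_0}+e^{-N})\E Z_N$. Markov's inequality now gives
\[
\Pro\big(Z_N>e^{-c(\beta)N}\E Z_N\big)\le Ce^{-c(\beta)N}
\]
for a suitable $c(\beta)>0$. A union bound over the starting points in $B_N$ completes the proof.
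\end{proof}

\end{appendices}

\end{document}
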